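\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Obstructions to the subfactorization of interpolated fusion rings of Lie type}
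\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Palcoux and Ren interpolated the character rings of the groups $\PSL(2,q)$ to fusion rings $\cR_q$, and asked whether each of them is the $2$-box space of a subfactor planar algebra. We show that the answer is no: the simple integral fusion ring $\cR_6=\mathcal{F}_{210}$ is not the $2$-box space of any subfactor planar algebra, of finite or infinite depth. The proof needs no computer. It rests on exact relations between $3$-boxes, valid for every even $q\ge4$. We also prove that when $q$ is not a prime-power, $\cR_q$ has no subfactorization of infinite depth. If moreover $q$ is even, the even part of any subfactorization is an integral fusion category which is not weakly group-theoretical. So, under the weakly group-theoretical conjecture, $\cR_q$ with $q$ even is subfactorizable exactly when $q$ is a power of $2$.
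\end{abstract}

\maketitle

\section{Introduction}

The standard invariant of a finite index subfactor \cite{Jon83} is a planar algebra \cite{Jon99}. Its $2$-box space carries two products, exchanged by a Fourier transform. For the quantum double of a unitary fusion category, one of them is the product of the Grothendieck ring. Following \cite{LPW}, a fusion ring which occurs as a $2$-box space is called \emph{subfactorizable}. This is much weaker than having a unitary categorification. The subfactor may have infinite depth, so neither the arithmetic of fusion categories nor a finite system of pentagon equations is available. The known obstructions are inequalities of quantum Fourier analysis \cite{LPW,HLPW}.

The paper \cite{LPR} shows that the generic character table of $\PSL(2,q)$ defines an integral fusion ring $\cR_q$ for every integer $q\ge2$. For $q\ge4$ it is simple, and it passes all the criteria tested there. The first member which does not come from a group is $\cR_6=\mathcal{F}_{210}$. It has no complex categorification, by a computer-assisted analysis of the pentagon equations \cite{LPRV}. This says nothing about subfactorization, as the character rings of the groups $\mathbb{F}_q\rtimes\mathbb{F}_q^\times$ illustrate. Their interpolation is categorifiable only for prime-powers \cite{EGO}, yet a free product with a Temperley--Lieb--Jones planar algebra subfactorizes it for every $q$. This example led the authors of \cite{LPR} to ask the following.

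\begin{question}[Question 1.2 in \cite{LPR}]\label{q:main}
Does $\cR_q$ admit a subfactorization for every integer $q\ge2$?
\end{question}

A subfactorization for $q$ not a prime-power would be a maximal subfactor playing the role of a group $\PSL(2,q)$ which does not exist. We answer the question in the negative, and we prove more:
\begin{itemize}
\item $\cR_6$ has no subfactorization (Theorem \ref{thm:six});
\item if $q$ is not a prime-power, then $\cR_q$ has no subfactorization of infinite depth (Theorems \ref{thm:six} and \ref{thm:depth});
\item if $q$ is even and not a power of $2$, then the even part of any subfactorization of $\cR_q$ is an integral fusion category which is not weakly group-theoretical (Corollary \ref{cor:final}).
\end{itemize}
The first result gives a computer-free proof of the unitary case of the theorem of \cite{LPRV}, and shows that the criteria checked in \cite{LPR} do not suffice for subfactorization. The second shows that no construction like the free product can work for this family. The third reduces the even case to the question of Etingof, Nikshych and Ostrik \cite[Question 2]{ENO}, which motivated \cite{LPR}.

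The obstruction lives in the $3$-box space. For $q$ even, certain structure constants vanish for each of the two products of $2$-boxes. In \S\ref{sec:rel} we show that together these zeros force exact relations. They are the relations which, in the actual group, describe the cosets of the Sylow $2$-subgroups and of the non-split tori. In \S\ref{sec:six} they yield a system of unit vectors which cannot exist for $q=6$. The algebra we use is the planar counterpart of the Terwilliger algebra of an association scheme \cite{Ter}. Exploiting vanishing Krein parameters is classical in that setting, see \cite{CGS,CJ,GVW}. There one uses that triple intersection numbers are nonnegative integers. In a planar algebra they are neither, and we can only use the positivity of the trace.

Next, \S\ref{sec:general} contains two general results on subfactors. One is a criterion for finite depth in terms of the $2$-boxes. It uses an analogue of the distinguishing number of Babai \cite{Bab}, and its proof adapts the Bakry--\'Emery diameter bound for graphs \cite{LMP}. The other describes weakly group-theoretical maximal subfactors, using a theorem of Natale \cite{Nat}. They are applied in \S\ref{sec:depth} and \S\ref{sec:wgt}. The latter section ends with the theorem of Heise and Percsy on Minkowski planes of even order \cite{Hei,Per}.

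We do not obtain a complete classification. Non-subfactorizability is unconditional only for $q=6$, and for odd $q$ we prove only finite depth.

\begin{question}
Is $\cR_q$ subfactorizable only when $q$ is a prime-power?
\end{question}

\tableofcontents

\section{Preliminaries}

This section fixes the dictionary between a commutative fusion ring and the small box spaces of a subfactorization.

Let $\mathcal{F}$ be a commutative fusion ring, with structure constants $N_{\chi,\psi}^\omega$ and Frobenius--Perron dimension $n$. The columns of its eigentable are called \emph{classes}, and $e$ is the column of the dimensions. We view the basis elements $\chi$ as functions on the classes, and denote the unit by $\one$. The formal codegree of a class $C$ is $\mathfrak{c}_C=\sum_\chi|\chi(C)|^2$, and its \emph{size} is $|C|=n/\mathfrak{c}_C$. The space $\cX$ of functions on the classes has the pointwise product, and the convolution defined by $\chi*\psi=\delta_{\chi,\psi}\frac{n}{\chi(e)}\chi$. The indicator functions satisfy
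\begin{equation}\label{eq:frob}
1_C*1_{C'}=\sum_{C''}p_{C,C'}^{C''}1_{C''},\qquad p_{C,C'}^{C''}=\frac{|C||C'|}{n}\sum_\chi\frac{\chi(C)\chi(C')\overline{\chi(C'')}}{\chi(e)}.
\end{equation}
We write $\star$ for the coproduct of $2$-boxes, and use the unnormalized trace on them.

\begin{definition}[\cite{LPW}]
A \emph{subfactorization} of $\mathcal{F}$ is a subfactor planar algebra $\cP$ such that $\cP_{2,+}$ is commutative, with minimal projections $E_\chi$ of trace $\chi(e)^2$ indexed by the basis of $\mathcal{F}$, and
$$E_\chi\star E_\psi=n^{-1/2}\sum_\omega\frac{\chi(e)\psi(e)}{\omega(e)}N_{\chi,\psi}^\omega E_\omega.$$
\end{definition}

Such a $\cP$ is irreducible, of index $n$. The algebra $\cP_{2,+}$ is $(\cX,*)$, with $E_\chi=\frac{\chi(e)}{n}\chi$. The Fourier transform identifies $\cP_{2,-}$ with $\cX$ under the pointwise product. Its minimal projections are the $1_C$, of trace $|C|$, and its coproduct is $n^{-1/2}$ times the convolution.

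From now until the end of \S\ref{sec:six}, all basis elements are self-dual. Regard the regions of one shading as vertices and the $2$-boxes as edges. A closed diagram then becomes a graph on the sphere, with unoriented edges labelled by $\cX$. With the usual normalization of spin models, parallel edges multiply pointwise and edges in series convolve.

The space $\cP_{3,-}$ contains $\cP_{2,-}$ on its first two strands and $\cP_{2,+}$ on its last two. We denote the two images of $\phi\in\cX$ by $D(\phi)$ and $A(\phi)$, and set
$$F_C=D(1_C),\qquad A_C=A(1_C),\qquad E_\chi=\tfrac{\chi(e)}{n}A(\chi).$$
Let $\cA$ be the $\mathrm{C}^*$-algebra they generate. Let $\tr$ be its faithful Markov trace, with $\tr(1)=n$. If $\cP$ comes from a transitive permutation group, with base point $x$, then $A(\phi)$ is the matrix $(\phi(y,z))_{y,z}$ and $D(\phi)$ is the diagonal matrix $(\phi(x,y))_y$. In general, the trace of an alternating word is the value of a wheel, whose spokes carry the $D$'s and whose rim carries the $A$'s. This gives the following standard facts.
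\begin{itemize}
\item[(T1)] $\tr(D(\phi)A(\psi))=\psi(e)\sum_C|C|\phi(C)$.
\item[(T2)] $\tr(D(\phi)A(\psi)D(\phi')A(\psi'))=\sum_C|C|\,\phi(C)\,((\psi\psi')*\phi')(C)$.
\item[(T3)] The trace of a word $DADADA$ is the value of a labelled tetrahedron. By sphericality it is invariant under the rotations of the tetrahedron. For real labels, a reflection conjugates it.
\item[(T4)] The elements $E_\one$ and $F_e$ are the Jones projections. They generate a direct summand $\cA_0\simeq\End(\cX)$ of $\cA$, the basic construction. There $A(\phi)$ acts by convolution, $D(\phi)$ acts by multiplication, and $\tr$ is the usual trace.
\end{itemize}
Write $\cA=\cA_0\oplus\cA_1$ and $\tr=\tr_0+\tr_1$. In $\cA_1$ we have $E_\one=F_e=0$. The number $\nu(C,C',C'')=|C''|\,p_{C,C'}^{C''}$ is symmetric in its three arguments, and (T2) gives
\begin{equation}\label{eq:norms}
\|F_CA_{C'}F_{C''}\|_2^2=\nu(C,C',C''),\qquad \|E_\chi D(\psi)E_\omega\|_2^2=\frac{\chi(e)\omega(e)}{\psi(e)}N_{\chi,\omega}^\psi.
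\end{equation}
In $\cA_0$, with the orthonormal basis $(|C|^{-1/2}1_C)$, the element $F_CA_{C'}F_{C''}$ is a matrix unit multiplied by $\nu(C,C',C'')/\sqrt{|C||C''|}$.

\section{Generic relations between $3$-boxes}\label{sec:rel}

In this section $q\ge4$ is even and $\cP$ is a subfactorization of $\cR_q$, so that $n=q(q^2-1)$. Let $\zeta$ and $\xi$ be the roots of unity $\exp(\frac{2\pi i}{q+1})$ and $\exp(\frac{2\pi i}{q-1})$. The eigentable of $\cR_q$ is the following \cite[\S3]{LPR}:
$$\begin{array}{|c||c|c|c|c|}\hline
 & e & u & a_k & b_t\\ \hline\hline
\one & 1&1&1&1\\
\chi_c & q-1&-1&0&-\zeta^{ct}-\zeta^{-ct}\\
\sigma & q&0&1&-1\\
\psi_l & q+1&1&\xi^{kl}+\xi^{-kl}&0\\ \hline\hline
\text{size}&1&q^2-1&q(q+1)&q(q-1)\\ \hline
\end{array}$$
Here $1\le k,l\le\frac{q-2}{2}$. We let $c$ and $t$ run over the nonzero elements of $\ZZ_{q+1}$, with $\chi_{-c}=\chi_c$ and $b_{-t}=b_t$. We also put $b_0=u$, and abbreviate
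$$E_c=E_{\chi_c},\qquad F_t=F_{b_t},\qquad A_t=A_{b_t},\qquad B_t=A_t-(q-1)\delta_{t,0}.$$

By the fusion rules in \cite[\S4]{LPR}, $\chi_c\chi_{c'}$ does not contain $\chi_{c-c'}$, $\chi_c^2$ does not contain $\sigma$, and $N_{\sigma,\sigma}^\sigma=1$. So by \eqref{eq:norms}, for distinct nonzero $c,c'$,
\begin{equation}\label{eq:krein}
E_cD(\chi_{c-c'})E_{c'}=0,\qquad E_cD(\chi_c)E_\sigma=0,\qquad E_cD(\sigma)E_c=0.
\end{equation}
The values of $\nu$ that we need are computed in Lemma \ref{lem:nu}. In particular $\nu(u,b_t,b_t)=0$ for $t\neq0$, so
\begin{equation}\label{eq:tri}
F_0A_tF_t=F_tA_tF_0=F_tA_0F_t=0\qquad(t\ne0).
\end{equation}
Fourier inversion on $\ZZ_{q+1}$, applied to the table, gives for every $t\in\ZZ_{q+1}$
\begin{equation}\label{eq:B}
B_t=q(q-1)E_\one-q\sum_{c\ne0}\zeta^{ct}E_c-(q-1)E_\sigma.
\end{equation}
In $\cA_1$ the table also gives
\begin{equation}\label{eq:F}
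\sum_{t\in\ZZ_{q+1}}\zeta^{ct}F_t=-D(\chi_c)\quad(c\ne0),\qquad \sum_{t\in\ZZ_{q+1}}F_t=1-D(\sigma).
\end{equation}

Let $G=(G_{ij})$ be the self-adjoint matrix over $\cA$, indexed by $\ZZ_{q+1}$, with entries
$$G_{ij}=F_iB_{i-j}F_j+q\,\delta_{i,j}F_i.$$
By \eqref{eq:tri} it is block diagonal: $G=K\oplus G'$, with $K=G_{00}=F_0+F_0A_0F_0$ and $G'=(G_{ij})_{i,j\ne0}$. For distinct nonzero $i,j$ we have $G_{ii}=F_i$ and $G_{ij}=F_iA_{i-j}F_j$. Define also $I=\mathrm{diag}(F_t)$, the columns
$$S_c=(\zeta^{ct}F_tE_c)_t\quad(c\ne0),\qquad S_0=(F_tE_\sigma)_t,$$
and the element $T=E_\sigma+(q-1)E_\sigma D(\sigma)E_\sigma$.

\begin{lemma}\label{lem:G}
Over $\cA_1$ we have
\begin{equation}\label{eq:G}
G=qI-q\sum_{c\ne0}S_cS_c^*-(q-1)S_0S_0^*.
\end{equation}
Moreover $S_c^*G=0$ for $c\ne0$, $S_0^*G=TS_0^*$, and $G(qI-G)=(q-1)S_0TS_0^*$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:G} is \eqref{eq:B} read entry by entry. By \eqref{eq:F} and \eqref{eq:krein}, $S_c^*S_{c'}=0$ for all distinct $c,c'\in\ZZ_{q+1}$, and $S_c^*S_c=E_c$ for $c\ne0$. Also $S_0^*S_0=E_\sigma-E_\sigma D(\sigma)E_\sigma$, so $T=qE_\sigma-(q-1)S_0^*S_0$. The three relations now follow from \eqref{eq:G}.
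\end{proof}

When $q$ is a power of $2$, the next result expresses that the Sylow $2$-subgroups partition the involutions.

\begin{proposition}\label{prop:K}
We have $K^2=(q-1)K$.
\end{proposition}
\begin{proof}
In $\cA_0$ we have $K=(q-1)F_0$, so it remains to work in $\cA_1$. Column $0$ of the relation $S_c^*G=0$ gives $E_cK=0$ for all $c\neq0$. By \eqref{eq:B}, $B_tK=-(q-1)E_\sigma K$ does not depend on $t$. Comparing the values $t=0$ and $t=j$, and using \eqref{eq:tri}, we obtain for $j\ne0$
\begin{equation}\label{eq:BK}
F_0A_jK=-(q-1)F_0E_\sigma K=K(K-q),\qquad F_jA_0K=-(q-1)F_jE_\sigma K=F_jA_jK=0.
\end{equation}
If $v$ is a unit eigenvector of $K$ with eigenvalue $\lambda\ne0$, the first equation gives $q-\lambda=(q-1)\|E_\sigma v\|^2\le q-1$. Thus $K\ge0$.

Let $\Lambda=F_0A_0F_0=K-F_0$. Consider the tetrahedron with one edge labelled $b_1$ and five edges labelled $u$. By (T3), the edge $b_1$ can be read as a spoke or as part of the rim:
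$$\tr(F_0A_0F_1A_0\Lambda)=\tr(A_1\Lambda^2).$$
Lemma \ref{lem:traces} lists the elementary traces needed to expand both sides. On the left, $\tr_0$ contributes $q(q+1)(q-2)$. By \eqref{eq:BK}, $\tr_1$ contributes $-\tr_1(F_0A_0F_1A_0)=-q(q+1)(q-2)$. So the left side is zero. On the right, $\tr_0$ contributes $q(q-2)^2$, and by \eqref{eq:BK}
$$\tr_1(A_1\Lambda^2)=\tr_1\big(A_1(K^2-2K+F_0)\big)=\tr_1\big(K(K-q)(K-2)\big)-q.$$
Since $\tr_1(K)=q(q-1)$ and $\tr_1(K^2)=q(q-1)^2$, we deduce that $\tr_1(K^3)=q(q-1)^3$. Hence the positive element $K(K-q+1)^2$ has trace zero, and it vanishes.
\end{proof}

When $q$ is a power of $2$, the $G_{ij}$ move a point along a non-split torus. The next result says that they always behave in this way.

\begin{proposition}\label{prop:flat}
For all nonzero $i,j,k$ we have $G_{ij}G_{jk}=G_{ik}$ in $\cA$. For all $r\in\ZZ_{q+1}$ we have, in $\cA_1$,
\begin{equation}\label{eq:line}
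\sum_{j\ne0}B_{r-j}G_{j1}=0.
\end{equation}
\end{proposition}
\begin{proof}
For distinct nonzero $i,j$, Lemma \ref{lem:nu} gives $\nu(b_i,b_{i-j},b_j)=q(q-1)$. So in $\cA_0$ the $G_{ij}$ are matrix units, and the first claim holds there. We now work in $\cA_1$.

By Proposition \ref{prop:K}, $\kappa=K/(q-1)$ is a projection, of trace $q$. By \eqref{eq:BK}, $\kappa E_\sigma\kappa=\kappa/(q-1)$. So $w=\sqrt{q-1}\,E_\sigma\kappa$ is a partial isometry with $w^*w=\kappa$. Column $0$ of the relation $S_0^*G=TS_0^*$ gives $Tw=(q-1)w$. Thus the self-adjoint element $T$ has the eigenvalue $q-1$ on a projection of trace $q$. But $\tr_1(T^2)=q(q-1)^2$ by Lemma \ref{lem:traces}, so $T=(q-1)ww^*$.

By \eqref{eq:BK}, $F_jw=0$ for $j\ne0$, and so $F_jT=0$. Lemma \ref{lem:G} then gives $G'(q-G')=0$, whence $G'\ge0$. It also gives
$$\sum_{j\ne0}\zeta^{-cj}E_cG_{j1}=0\quad(c\ne0),\qquad\sum_{j\ne0}E_\sigma G_{j1}=TF_1=0.$$
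With \eqref{eq:B}, these equations imply \eqref{eq:line}.

Finally, write $G_{ij}=Y_i^*Y_j$, where the $Y_j$ are the columns of the square root of $G'$. Since $Y_j^*Y_j=F_j$, they are partial isometries. By \eqref{eq:norms},
$$\tr_1(Y_k^*Y_jY_j^*Y_k)=\tr_1(G_{jk}^*G_{jk})=q(q-1)-1=\tr_1(Y_k^*Y_k).$$
Hence $Y_jY_j^*Y_k=Y_k$, and multiplying by $Y_i^*$ gives $G_{ij}G_{jk}=G_{ik}$.
\end{proof}

\section{No subfactorization of $\cR_6$}\label{sec:six}

This section turns the relations of \S\ref{sec:rel} into an elementary necessary condition. Call a \emph{pair} an unordered pair $f=\{r,s\}$ of elements of $\ZZ_{q+1}\setminus\{\pm1\}$, possibly equal, whose \emph{sum} $r+s$ is nonzero. Each $r\ne\pm1$ belongs to $q-2$ pairs.

\begin{theorem}\label{thm:vectors}
Let $q\ge4$ be even. If $\cR_q$ is subfactorizable, then there are unit vectors $v_f$ in a Hilbert space, indexed by the pairs, such that:
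\begin{enumerate}
\item $v_f\perp v_g$ whenever $f\ne g$ have a common element or the same sum;
\item the vector $\sum_{f\ni r}v_f$ does not depend on $r\in\ZZ_{q+1}\setminus\{\pm1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $q+1$ is odd, every pair can be written $f=\{j+d,j-d\}$, with $j\ne0$ and $d$ unique up to sign. In $L^2(\cA,\tr)$ set
$$v_f=n^{-1/2}F_1A_dG_{j1}.$$
We have $G_{j1}G_{j1}^*=F_j$ and $j\pm d\notin\{\pm1\}$. So $\|v_f\|^2=\nu(b_1,b_d,b_j)/n=1$, by Lemma \ref{lem:nu}.

(1) Let $g=\{j'+d',j'-d'\}$ be another pair. By Proposition \ref{prop:flat},
$$n\langle v_f,v_g\rangle=\tr(F_1A_dG_{jj'}A_{d'}).$$
If $j=j'$, then $b_d\ne b_{d'}$, and this vanishes by (T2). Now assume that $f$ and $g$ have a common element $r$. Then $j\ne j'$, and we can take $d=r-j$ and $d'=r-j'$. The trace above is a tetrahedron with hub $x$, rim vertices $z,y,y'$, and labels
$$xz:b_1,\qquad xy:b_j,\qquad xy':b_{j'},\qquad zy:b_d,\qquad yy':b_{j-j'},\qquad y'z:b_{d'}.$$
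Take $y$ as the hub instead. By (T3), up to complex conjugation, the value is
$$\tr\big(F_dA_{d'}F_{j'-j}\cdot F_{j'-j}A_{j'}F_{-j}\cdot A_1\big).$$
Note that $d'=d-(j'-j)$. If $d=0$ or $d'=0$, the first factor vanishes by \eqref{eq:tri}. Otherwise the value is
$$\tr(G_{d,j'-j}\,G_{j'-j,-j}\,A_1)=\tr(G_{d,-j}A_1).$$
Now $G_{d,-j}$ equals $F_dA_rF_j$ if $r\ne0$, and $F_j$ if $r=0$. As $r\ne\pm1$, the trace vanishes, by (T2) or (T1) respectively.

(2) In $\cA_0$ all the $v_f$ are equal to $n^{-1/2}(q+1)F_1$, so the claim holds there. In $\cA_1$, multiply \eqref{eq:line} on the left by $F_1$, and put $s=2j-r$. If $s\ne\pm1$, the term of index $j$ is $\sqrt n\,v_{\{r,s\}}$. For $s=r$ this uses $F_1F_r=0$. If $s=\pm1$, the term is $F_sA_{s-j}G_{j1}=G_{sj}G_{j1}=G_{s1}$. Therefore
$$\sum_{f\ni r}v_f=-n^{-1/2}(G_{1,1}+G_{-1,1}),$$
which does not depend on $r$.
\end{proof}

\begin{theorem}\label{thm:six}
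The fusion ring $\cR_6$ is not subfactorizable. In particular, Question \ref{q:main} has a negative answer.
\end{theorem}
\begin{proof}
Assume that it is, and take the vectors of Theorem \ref{thm:vectors}. They are indexed by the pairs in $\{0,2,3,4,5\}\subset\ZZ_7$. Let $h$ be the vector in (2). Expanding $h$ at an element of $f$ shows that $\langle v_f,h\rangle=1$ for every pair $f$. Now expand $h$ at $3$ and at $4$:
$$h=v_{03}+v_{23}+v_{35}+v_{33}=v_{04}+v_{24}+v_{45}+v_{44}.$$
The pair $02$ meets $04$ and $24$, and has the same sum as $45$. Hence $\langle v_{02},v_{44}\rangle=1$, that is, $v_{02}=v_{44}$.

The pair $02$ also meets $03$ and $23$, while $44$ has the same sum as $35$. So the vector $v_{02}=v_{44}$ is orthogonal to $v_{03}$, $v_{23}$ and $v_{35}$. Hence $v_{02}=v_{33}$.

The pair $05$ meets $03$ and $35$, and has the same sum as $23$. Hence $v_{05}=v_{33}$. So $v_{02}=v_{05}$, whereas these unit vectors are orthogonal by (1).
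\end{proof}

\section{General results on subfactors}\label{sec:general}

In this section $\cP$ is any irreducible subfactor planar algebra of index $n$. We write $X$ for the generating $1$-morphism of its unitary $2$-category, and $d$ for the dimension. Thus $d(X)=\sqrt n$, and the two $2$-box algebras are $\End(\bar XX)$ and $\End(X\bar X)$.

\subsection{A finite depth criterion}
Assume that $\cP_{2,+}$ and $\cP_{2,-}$ are both commutative. Let $(\pi_\alpha)$ be the minimal projections of $\cP_{2,\pm}$, and let $\bar\pi_\alpha$ be their contragredients. The element
$$\Theta_\pm=n^{-1/2}\sum_\alpha\pi_\alpha\star\bar\pi_\alpha\in\cP_{2,\pm}$$
is positive, by the Schur product theorem (see \cite{LPW}). Let $\theta_\pm$ be its largest eigenvalue on the complement of the Jones projection. For the orbitals of a permutation group, this is the largest proportion of points which fail to distinguish two given distinct points, as in \cite{Bab}.

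\begin{theorem}\label{thm:criterion}
If $\theta_++\theta_-<1$, then $\cP$ has finite depth. More precisely, let
$$\rho=\Big(\frac{\theta_+\theta_-}{(1-\theta_+)(1-\theta_-)}\Big)^{1/2}<1.$$
Then for every integer $k\ge1$ the depth is at most $4k+1+2\sqrt n\,\rho^k/(1-\rho)$.
\end{theorem}

The proof uses the random walk on the principal graph. Its vertices are simple $1$-morphisms $Y$, and a step consists of tensoring on the left with $X$ or $\bar X$, according to the parity of $Y$. In the first case the transition probability is
$$p(Y,Z)=\dim\Hom(Z,XY)\,\frac{d(Z)}{\sqrt n\,d(Y)},$$
and similarly in the second. It is at least $1/n$ when $Y$ and $Z$ are adjacent.

\begin{lemma}\label{lem:cov}
Let $Y,Y_1,Y_2$ be the walk started at $Y$, and let $f,g$ be real functions on the vertices. Then
$$\Cov(f(Y_1),g(Y_2))^2\le\theta\,\Var f(Y_1)\,\Var g(Y_2),$$
where $\theta$ is $\theta_+$ for $Y$ of one parity and $\theta_-$ for $Y$ of the other.
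\end{lemma}
\begin{proof}
Say the first step uses $X$. We can assume that $f(Y_1)$ and $g(Y_2)$ have mean zero. View $f$ as a central element of $\End(XY)$, and $g$ as a central element of $\End(\bar XXY)$. The latter algebra contains $\End(XY)$ and $\End(\bar XX)$. For its normalized trace $\tau$, the covariance is $\tau(fg)$, and the variances are $\tau(f^2)$ and $\tau(g^2)$.

Let $(\pi_\alpha)$ be the minimal projections of $\End(\bar XX)$. Since $g$ commutes with them, $\tau(fg)=\tau(\sum_\alpha\pi_\alpha f\pi_\alpha\,g)$. By the Cauchy--Schwarz inequality, it is enough to prove that
$$\sum_\alpha\tau(f\pi_\alpha f\pi_\alpha)\le\theta\,\tau(f^2).$$
In the diagram of $\tau(f\pi_\alpha f\pi_\alpha)$, the two boxes $\pi_\alpha$ are joined along both of their $\bar X$ strands. So they form the coproduct $\pi_\alpha\star\bar\pi_\alpha$. Let $f\mapsto\hat f$ be the Frobenius reciprocity isomorphism $\End(XY)\to\Hom(Y,\bar XXY)$, scaled to be unitary. Then the sum above equals $\langle(\Theta\otimes1_Y)\hat f,\hat f\rangle$. The component of $\hat f$ under the Jones projection is given by the partial trace of $f$ in $\End(Y)$. Since $Y$ is simple, this partial trace is $\tau(f)=0$. The inequality follows.
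\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For a real function $g$, let $Mg(Y)$ and $Vg(Y)$ be the mean and the variance of $g(Y_1)$. We have
$$\Cov(Mg(Y_1),g(Y_2))=VMg(Y),\qquad\Var g(Y_2)=VMg(Y)+MVg(Y).$$
So Lemma \ref{lem:cov} with $f=Mg$ gives $VMg(Y)\le\frac{\theta}{1-\theta}MVg(Y)$. Applying this at both parities, we get $\sup VM^2g\le\rho^2\sup Vg$.

Now let $g$ be the distance from the root, and put $g_k=M^{2k}g$. Then $Vg\le1$, so $Vg_k\le\rho^{2k}$. Since $p(Z,Y)\ge1/n$ for adjacent vertices,
$$|g_k(Y)-Mg_k(Z)|\le\sqrt n\,\rho^k\qquad\text{whenever $Y$ and $Z$ are adjacent.}$$
Averaging over $Z$ gives $|g_k(Y)-g_{k+1}(Y)|\le\sqrt n\,\rho^k$, so $(g_k)$ converges pointwise. The same inequality shows that the limit takes equal values at two vertices with a common neighbour. So it is a constant $L$ on the even vertices. As $|g-g_k|\le2k$, every even vertex satisfies
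$$|g(Y)-L|\le2k+\sqrt n\,\rho^k/(1-\rho).$$
Comparing with the root, where $g=0$, gives the bound on the depth.
\end{proof}

\begin{remark}
The strict inequality is necessary. The planar algebra of invariants of $O(N)$ on $\mathbb{C}^N$, $N\ge3$, has infinite depth. With $s$ the flip, $\Theta_\pm$ equals $\frac12-(1+s)/N^2$ off the Jones projection, so $\theta_+=\theta_-=\frac12$.
\end{remark}

\subsection{Weakly group-theoretical maximal subfactors}
Assume now that $\cP$ has finite depth. Let $\cC$ and $\cC'$ be its even parts, generated by the connected separable algebras $Q=\bar XX$ and $Q'=X\bar X$. They are Morita equivalent, so one is weakly group-theoretical if and only if the other is. We use three known results.
\begin{itemize}
\item[(a)] The image of a central functor from $\Rep(\Gamma)$ to a fusion category is the category of modules over a connected \'etale algebra in $\Rep(\Gamma)$ \cite[Lemma 3.5]{DMNO}. So it is $\Rep(H)$ for a subgroup $H$ of $\Gamma$.
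\item[(b)] Let $\cE=\Rep(\Gamma)\subset\cZ(\cC)$ be a Tannakian subcategory which embeds in $\cC$. Then $\cC$ is an equivariantization $\mathcal{D}^\Gamma$, and $\cZ(\mathcal{D})$ is the de-equivariantization of the centralizer of $\cE$ \cite[Proposition 2.10]{ENO}.
\item[(c)] In an integral weakly group-theoretical braided fusion category, the de-equivariantization of the centralizer of a maximal Tannakian subcategory is pointed \cite[Theorem 1.1]{Nat}.
\end{itemize}

\begin{proposition}\label{prop:max}
Assume that $\cC$ is integral and weakly group-theoretical, and that neither $Q$ nor $Q'$ has a nontrivial proper subalgebra. Then $n$ is a prime-power or a square, or else one of $Q,Q'$ is the algebra of functions on a transitive $H$-set, in an even part equivalent to $\Rep(H)$.
\end{proposition}
\begin{proof}
Identify $\cZ(\cC)$ and $\cZ(\cC')$ with one category $\cZ$, and let $\Phi,\Phi'$ be the forgetful functors. For $W\in\cZ$ there is an isomorphism $X\Phi(W)\simeq\Phi'(W)X$. Together with its mate for $\bar X$, it gives the half-braiding of $W$ with $Q$. The category $\cZ$ is integral, and it is weakly group-theoretical by \cite[Proposition 4.1]{ENO}. Let $\cE=\Rep(\Gamma)$ be a maximal Tannakian subcategory of $\cZ$.

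By (a), $\Phi(\cE)$ generates a subcategory $\Rep(H)$ of $\cC$. The largest subobject of $Q$ in this subcategory is a subalgebra. Suppose it is $Q$. Then $\cC=\Rep(H)$, and $Q$ is a semisimple algebra on which $H$ acts with only scalar invariants. Its center is a subalgebra. So either $Q$ is a matrix algebra and $n$ is a square, or $Q$ is the algebra of functions on a transitive $H$-set. The same applies to $Q'$.

In the remaining case both subalgebras are trivial. By Frobenius reciprocity, for $W,W'\in\cE$,
\begin{align*}
\Hom(X\Phi(W),X\Phi(W'))&=1_X\otimes\Hom(\Phi(W),\Phi(W')),\\
\Hom(\Phi'(W)X,\Phi'(W')X)&=\Hom(\Phi'(W),\Phi'(W'))\otimes1_X.
\end{align*}
So every morphism $\Phi(W)\to\Phi(W')$ slides across $X$, and by taking mates it slides back across $\bar X$. It therefore commutes with the half-braidings with $Q$, hence with all objects of $\cC$. This means that $\Phi$ is fully faithful on $\cE$.

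By (b) and (c), $\cC=\mathcal{D}^\Gamma$ with $\cZ(\mathcal{D})$ pointed. So $\mathcal{D}$ is pointed, and its group of invertible objects is abelian. The image of $Q$ in $\mathcal{D}$ is connected, because $Q$ has no nontrivial simple subobject in $\cE$. It is thus the sum of the elements of a $\Gamma$-stable subgroup of order $n$. The Sylow subgroups of this subgroup are $\Gamma$-stable, and give subalgebras of $Q$. Hence $n$ is a prime-power.
\end{proof}

\section{No infinite depth subfactorization}\label{sec:depth}

Every integer $q\geq2$ which is not a prime-power is covered either by Theorem \ref{thm:six} or by the next result.

\begin{theorem}\label{thm:depth}
Let $q\ge8$ be even, or $q\ge15$ be odd. Then every subfactorization of $\cR_q$ has finite depth, bounded by a constant independent of $q$. Its even parts are integral unitary fusion categories.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:theta}, $\theta_\pm\le3/7$ and $\theta_\pm=O(q^{-1/2})$. So Theorem \ref{thm:criterion} applies, with $\rho\le3/4$ and $\rho=O(q^{-1/2})$. Since $n\le q^3$, the choice $k=3$ gives a bound independent of $q$.

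A simple object $Y$ of an even part is a summand of a power of $Q$ or of $Q'$. So $d(Y)$ is a term in a sum of dimensions equal to an integer $n^m$. Every Galois conjugate of a Frobenius--Perron dimension has modulus at most that dimension. Each term of the sum is therefore fixed by all Galois automorphisms. Hence the algebraic integer $d(Y)$ is an integer.
\end{proof}

\section{No weakly group-theoretical subfactorization}\label{sec:wgt}

In this section $q\ge4$ is even, and we keep the notation of \S\ref{sec:rel}. We first treat permutation groups, using two classical theorems.
\begin{itemize}
\item For $m\ge3$, $m\ne4$, a connected regular graph on $m^2$ vertices with eigenvalues $2m-2$, $m-2$ and $-2$ is the rook's graph of the $m\times m$ grid \cite{Shr}.
\item A finite Minkowski plane of even order is Miquelian \cite{Hei,Per}. In terms of permutations, this implies that if $q$ is even and there is a sharply $3$-transitive set of permutations of $q+1$ symbols, then $q$ is a power of $2$.
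\end{itemize}

\begin{proposition}\label{prop:perm}
Let $H$ act transitively on a set $\Omega$. Assume that its orbitals are indexed by the classes of $\cR_q$, with intersection numbers $p_{C,C'}^{C''}$. Then $q$ is a power of $2$.
\end{proposition}
\begin{proof}
The planar algebra of the action is a subfactorization, and for each base point the algebra $\cA$ acts on $\mathbb{C}^\Omega$. Call two points \emph{adjacent} if they are in relation $u$, and \emph{opposite} if they are in some relation $b_t$ with $t\ne0$.

\emph{Lines.} By Proposition \ref{prop:K}, the neighbours of a point form $q+1$ disjoint cliques of size $q-1$, with no edges between them. Call a clique of size $q$ a \emph{line}. Two adjacent points lie on a unique line, and each point lies on $q+1$ lines. If $S$ is a set of $q$ points, no two of them opposite, then
$$\langle A(\chi_c)1_S,1_S\rangle=q(q-1)-\#\{\text{ordered adjacent pairs in }S\}.$$
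So such a set $S$ is a line if and only if $E_c1_S=0$.

\emph{Blocks.} Let $U$ be the range of $E_\one+E_\sigma$, and let $\ell$ be a line. By \eqref{eq:B}, the function $A_t1_\ell$ lies in $U$ and is the same for all $t\ne0$. It takes values in $\{0,1\}$, because $\nu(u,b_t,b_t)=0$. Let $\beta=\beta(\ell)$ be the set of points opposite to no point of $\ell$. We call such a set a \emph{block}. Its indicator function is $f=1-A_11_\ell\in U$. So $|\beta|=q(q-1)$, the mean of $f$ is $1/(q+1)$, and \eqref{eq:B} gives
\begin{equation}\label{eq:block}
A_0f=q-1,\qquad A_tf=(q-1)(1-f)\quad(t\ne0).
\end{equation}
In particular, no two points of $\beta$ are opposite.

Take $z\in\beta$ as base point. Let $S$ consist of $z$ and its $q-1$ neighbours in $\beta$. Then $D(\chi_c)f=q1_z-1_S$. On the other hand, by \eqref{eq:krein} only the constant part of $f$ contributes to $E_cD(\chi_c)f$, so
$$E_cD(\chi_c)f=\tfrac{1}{q+1}E_cA(\chi_c)1_z=qE_c1_z.$$
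Hence $E_c1_S=0$, and $S$ is a line. Moreover $\beta\subset\beta(S)$, so $\beta=\beta(S)$. It follows that the blocks through a point correspond bijectively to the lines through it. So there are $(q+1)^2$ blocks. It also follows that a line $\ell'$ with $\beta(\ell')\ne\beta$ has at most one point in $\beta$. By \eqref{eq:block},
$$|\beta\cap\beta(\ell')|=\langle f,1-A_11_{\ell'}\rangle=(q-1)|\beta\cap\ell'|.$$
So two distinct blocks meet in $0$ or $q-1$ points.

\emph{The grid.} Let $N$ be the point-block incidence matrix. The matrix $NN^T$ is $H$-invariant, has range in $U$, vanishes on opposite points, and has diagonal entries $q+1$. So $NN^T=A(\one+\sigma)$, whose nonzero eigenvalues are $n$ (once) and $q^2-1$. Let $\Delta$ be the adjacency matrix of the disjointness graph on the blocks, and $J$ the all-one matrix. Then
$$N^TN=(q-1)\big((q-1)\,\mathrm{id}+J-\Delta\big).$$
So this graph is regular of valency $2q$, and its other eigenvalues are $q-1$ and $-2$. As $q+1\ne4$, it is the rook's graph of a square grid of side $q+1$.

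The $q+1$ blocks through a point meet pairwise. So they lie in distinct rows and distinct columns, and define a permutation of $q+1$ symbols. Two distinct points lie in at most two common blocks, because $\one+\sigma\le2$ off the class $e$. We obtain $(q+1)q(q-1)$ permutations, any two of which agree at no more than two symbols. They form a sharply $3$-transitive set, so $q$ is a power of $2$.
\end{proof}

\begin{theorem}\label{thm:wgt}
Let $q\ge4$ be even. Then $\cR_q$ has a finite depth subfactorization with weakly group-theoretical even parts if and only if $q$ is a power of $2$.
\end{theorem}
\begin{proof}
If $q$ is a power of $2$, take the quantum double subfactor of $\Rep(\PSL(2,q))$.

Conversely, consider such a subfactorization. Its even parts are integral, as in the proof of Theorem \ref{thm:depth}. The objects $Q$ and $Q'$ are multiplicity-free. So a subalgebra of either is given by a set of minimal projections whose span is closed under the coproduct. In $\cP_{2,+}$ such a set spans a fusion subring, and $\cR_q$ is simple. In $\cP_{2,-}$, let $C\ne e$ be a class. Then $|\chi(C)|<\chi(e)$ for all $\chi\ne\one$, so the normalized convolution powers of $1_C$ converge to a nonzero constant. Hence neither algebra has a nontrivial proper subalgebra, and Proposition \ref{prop:max} applies.

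The factors $q-1$, $q$, $q+1$ of $n$ are pairwise coprime, so $n$ is neither a prime-power nor a square. Therefore one of $Q,Q'$ is the algebra of functions on a transitive $H$-set. The minimal projections of one of the algebras $\cP_{2,\pm}$ are then its orbitals, and their coproduct is given by its intersection numbers. This algebra cannot be $\cP_{2,+}$, because
$$\frac{\chi_1(e)\chi_2(e)}{\sigma(e)}N_{\chi_1,\chi_2}^\sigma=\frac{(q-1)^2}{q}$$
is not an integer. So it is $\cP_{2,-}$, and we conclude by Proposition \ref{prop:perm}.
\end{proof}

\begin{corollary}\label{cor:final}
Let $q$ be even and not a power of $2$. The even parts of any subfactorization of $\cR_q$ are integral unitary fusion categories which are not weakly group-theoretical. In particular, if every integral fusion category is weakly group-theoretical, then $\cR_q$ is not subfactorizable.
\end{corollary}
\begin{proof}
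Combine Theorems \ref{thm:six}, \ref{thm:depth} and \ref{thm:wgt}.
\end{proof}

\section{Calculations}

This section collects the numerical facts used above.

\begin{lemma}\label{lem:nu}
Let $q\ge4$ be even, and let $i,j,k$ be nonzero in $\ZZ_{q+1}$. Then $\nu(u,u,b_i)=n$, $\nu(u,u,u)=(q^2-1)(q-2)$, and
$$\nu(b_i,b_j,b_k)=\begin{cases}q(q-1)&\text{if }i\pm j\pm k=0\text{ for some signs},\\ n&\text{otherwise},\end{cases}\qquad
\nu(u,b_i,b_j)=\begin{cases}0&\text{if }i=\pm j,\\ n&\text{otherwise}.\end{cases}$$
\end{lemma}
\begin{proof}
By \eqref{eq:frob}, $\nu(C,C',C'')=\frac{|C||C'||C''|}{n}\Sigma$, with $\Sigma=\sum_\chi\chi(C)\chi(C')\chi(C'')/\chi(e)$. The sum $\sum_{c=1}^{q/2}(\zeta^{ct}+\zeta^{-ct})$ equals $q$ if $t=0$, and $-1$ otherwise. Put $\delta=1$ in the first case of each of the two displayed formulas, and $\delta=0$ in the second. At most one choice of signs can work, since $q+1$ is odd. Then
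\begin{align*}
(b_i,b_j,b_k):\quad\Sigma&=1-\frac1q-\frac{(q+1)\delta-4}{q-1}=\frac{(q+1)(q+1-q\delta)}{q(q-1)},\\
(u,b_i,b_j):\quad\Sigma&=1-\frac{(q+1)\delta-2}{q-1}=\frac{(q+1)(1-\delta)}{q-1},\\
(u,u,b_i):\quad\Sigma&=1+\frac1{q-1}=\frac q{q-1},\\
(u,u,u):\quad\Sigma&=1-\frac{q}{2(q-1)}+\frac{q-2}{2(q+1)}=\frac{q(q-2)}{q^2-1}.
\end{align*}
It remains to multiply by the class sizes.
\end{proof}

\begin{lemma}\label{lem:traces}
With the notation of \S\ref{sec:rel}, in $\cA_0$ we have
$$F_0A_0F_0=(q-2)F_0,\qquad F_0A_1F_0=qF_0,\qquad F_0A_0F_1A_0F_0=q(q+1)F_0.$$
Moreover $\tr_1(F_0A_1)=-q$, $\tr_1(F_0A_0F_1A_0)=q(q+1)(q-2)$, $\tr_1(K)=q(q-1)$, and $\tr_1(K^2)=\tr_1(T^2)=q(q-1)^2$.
\end{lemma}
\begin{proof}
The identities in $\cA_0$ follow from Lemma \ref{lem:nu} and the description of $F_CA_{C'}F_{C''}$ as a multiple of a matrix unit. By (T1), \eqref{eq:norms} and Lemma \ref{lem:nu},
$$\tr(F_0A_1)=0,\qquad\tr(F_0A_0F_1A_0)=n,\qquad\tr(K)=q^2-1,\qquad\tr(K^2)=(q^2-1)(q-1).$$
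The corresponding values of $\tr_0$ are $q$, $q(q+1)$, $q-1$ and $(q-1)^2$.

Let $R=E_\sigma D(\sigma)E_\sigma$. Then $\tr(R)=0$ by (T1), and $\tr(R^2)=q$ by \eqref{eq:norms}. So $\tr(T^2)=q^2+q(q-1)^2$. In $\cA_0$ the projection $E_\sigma$ has rank one and $R=N_{\sigma,\sigma}^\sigma E_\sigma=E_\sigma$. So $\tr_0(T^2)=q^2$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $q\ge8$ be even, or $q\ge15$ be odd. A subfactorization of $\cR_q$ satisfies $\theta_\pm\le3/7$, and $\theta_\pm=O(q^{-1/2})$ as $q\to\infty$.
\end{lemma}
\begin{proof}
We use the tables and fusion rules of \cite[\S3, \S4]{LPR}. The eigenvalue of $\Theta_+$ on $E_\omega$ is
$$\frac1n\sum_\chi\frac{\chi(e)^2N_{\chi,\bar\chi}^\omega}{\omega(e)}\le\frac{\max_\chi N_{\chi,\bar\chi}^\omega}{\omega(e)}.$$
For $\omega\ne\one$ this is at most $2/(q-1)$ if $q$ is even, and at most $6/(q-1)$ if $q$ is odd.

Let $\varepsilon$ be the maximum of $|\chi(C)|/\chi(e)$ over $\chi\ne\one$ and $C\ne e$. By \eqref{eq:frob} and $\sum_C\mathfrak{c}_C^{-1}=1$, the eigenvalue of $\Theta_-$ on $1_{C'}$, for $C'\ne e$, is
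$$\sum_C\mathfrak{c}_C^{-2}\sum_\chi|\chi(C)|^2\,\frac{\overline{\chi(C')}}{\chi(e)}\le\sum_C\mathfrak{c}_C^{-2}(1+\varepsilon\mathfrak{c}_C)\le\frac1{\min_C\mathfrak{c}_C}+\varepsilon.$$
If $q$ is even, then $\min\mathfrak{c}_C=q-1$ and $\varepsilon\le2/(q-1)$. If $q$ is odd, then $\min\mathfrak{c}_C=(q-1)/2\ge7$. In that case $\varepsilon\le\sqrt{q+1}/(q-1)$ for $q\equiv-1\bmod4$, and $\varepsilon\le(1+\sqrt q)/(q+1)$ for $q\equiv1\bmod4$. These bounds are at most $2/7$ for $q\ge15$ and $q\ge17$ respectively.
\end{proof}

\end{document}
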